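\documentclass{amsart}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}

\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Dimensions of Newton strata]{An elementary proof of Kottwitz's
dimension formula for Newton strata}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
In \cite{kottwitz06} Kottwitz stratified the adjoint quotient of a split
reductive group by Newton points. He found that the strata have the
codimensions predicted by Chai \cite{chai00} for Shimura varieties, and he
expressed their dimensions in terms of the \emph{defect}. The hard step is
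the last one, the identity $d_G(\nu)=\frac12\defect_G(\nu)$, which he
deduced from a lemma checked for each simple root system in turn. The
purpose of this paper is to give short proofs of these results, and above
all of that identity.

The identity will be proved with nothing but linear algebra and the basic
properties of chambers and alcoves. We consider the affine subspaces on
which an element of the extended affine Weyl group acts as translation by
$\nu$, and we find their largest dimension in two ways, once using the
dominant chamber and once using the base alcove. This takes about a page
(subsections \ref{sub.two} and \ref{sub.pfdef}). Our debts to earlier work
are described in subsection \ref{sub.comp}.

\subsection{The field $F$ and the group $G$}
We keep the conventions of \cite{kottwitz06}. Let $F$ be the fraction field
of a complete discrete valuation ring $\mathcal O$ with uniformizer $\pi$
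and algebraically closed residue field. The valuation on an algebraic
closure $\bar F$ is normalized by $\val(\pi)=-1$ and $\val(0)=-\infty$. Thus
the valuation of a sum is at most the largest valuation of its terms, and
equality holds if just one term attains the maximum.

Let $G$ be a split connected reductive group whose derived group is simply
connected. Fix a split maximal torus $A$, of dimension $n$, with Weyl group
$W$. Fix also simple roots $\alpha_1,\dots,\alpha_l$, with reflections
$s_1,\dots,s_l$. By the hypothesis on the derived group we may choose a
$\mathbb Z$-basis $\omega_1,\dots,\omega_n$ of $X^*(A)$ such that
\begin{equation}\label{eq.basis}
\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}
\qquad (1\le i\le n,\ 1\le j\le l).
\end{equation}

\subsection{Root theoretic preliminaries}\label{sub.root}
On $\mathfrak a:=X_*(A)\otimes\mathbb R$ we always use the coordinates
$x_i:=\langle\omega_i,x\rangle$. Then $X_*(A)=\mathbb Z^n$, the coroot
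$\alpha_j^\vee$ is the $j$-th standard basis vector, and \emph{$s_j$ alters
only the $j$-th coordinate}. The usual order $x\le y$ means that $x_i\le
y_i$ for $i\le l$ and $x_i=y_i$ for $i>l$. We use the same notation when
some of $x_1,\dots,x_l$ are $-\infty$. For dominant $x$ put
\[
I_x:=\{i\le l:\langle\alpha_i,x\rangle=0\}.
\]

A subset $I$ of $\{1,\dots,l\}$ determines a standard Levi subgroup $M_I$,
whose Weyl group $W_I$ is generated by the $s_i$ with $i\in I$. We have
$\mathfrak a=\mathfrak a_I\oplus\mathbb R^I$, where $\mathfrak a_I$ is the
common kernel of the $\alpha_i$ ($i\in I$) and $\mathbb R^I$ consists of the
vectors whose coordinates outside $I$ vanish. Note that $vx-x\in\mathbb R^I$
for all $v\in W_I$ and $x\in\mathfrak a$. The projection $p_I:\mathfrak
a\to\mathfrak a_I$ leaves the coordinates outside $I$ unchanged. So, writing
\[
S(x):=\{i:x_i\notin\mathbb Z\},
\]
we see that the lattice $\Lambda_I:=p_I(X_*(A))$ is given by
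\begin{equation}\label{eq.lattice}
\Lambda_I=\{x\in\mathfrak a_I:S(x)\subset I\}.
\end{equation}
For $I=\{1,\dots,l\}$ we write $\mathfrak a_G$, $p_G$, $\Lambda_G$. The set
$\mathcal N_G$ of Newton points consists of the dominant $\nu$ that lie in
$\Lambda_{I_\nu}$, that is, of the dominant $\nu$ with $S(\nu)\subset
I_\nu$.

The extended affine Weyl group $\tilde W=X_*(A)\rtimes W$ acts on
$\mathfrak a$ by $(t_\lambda v)x=vx+\lambda$. The homomorphism $q:\tilde
W\to\Lambda_G$ given by $q(t_\lambda v)=p_G(\lambda)$ is onto, and its
kernel is the affine Weyl group $W_{\aff}$. Let $C\subset\mathfrak a$ be the
closed base alcove. We will use two textbook facts
\cite[Ch.~V, \S3 and Ch.~VI, \S2]{bourbaki}.
\begin{itemize}
\item[(R1)] Every $W$-orbit in $\mathfrak a$ contains exactly one dominant
point $y$, and the stabilizer of $y$ is $W_{I_y}$.
\item[(R2)] Every $W_{\aff}$-orbit in $\mathfrak a$ contains exactly one
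point of $C$, and $W_{\aff}$ permutes the alcoves simply transitively.
\end{itemize}

\subsection{Newton strata in the adjoint quotient}
Put $c_i:=\sum_{\lambda\in W\omega_i}e^\lambda$. The map $c=(c_1,\dots,c_n)$
identifies the adjoint quotient $\mathbb A:=A/W$ with $\mathbb
G_a^l\times\mathbb G_m^{n-l}$ (see \cite[Ch.~VI, \S3]{bourbaki}). In
particular it maps $A(\bar F)$ onto $\mathbb A(\bar F)$. For $a\in A(\bar
F)$ define $\nu_a\in\mathfrak a$ by
$\langle\lambda,\nu_a\rangle=\val\lambda(a)$ for all $\lambda\in X^*(A)$. For
$c\in\mathbb A(\bar F)$ put $d_c:=(\val c_1,\dots,\val c_n)$.

Fix a $W$-invariant inner product on $\mathfrak a$, and let $r(d)$ be the
dominant point closest to $d\in\mathfrak a$. When some of $d_1,\dots,d_l$
are $-\infty$, we define $r(d)$ as a limit, replacing these coordinates by
real numbers tending to $-\infty$. (That the limit exists for $d=d_c$ will
come out of the proof.) For $\mu\in\mathcal N_G$, the Newton stratum
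$\mathbb A(F)_\mu$ is the set of $c\in\mathbb A(F)$ with $r(d_c)=\mu$. The
set $\mathbb A(F)_{\le\mu}$ is defined likewise by $r(d_c)\le\mu$.

The following theorem, proved in section \ref{sec.strata}, is
\cite[Thms.~1.5.1 and 1.5.2]{kottwitz06}.

\begin{theorem}\label{thm.strata}\hfill
\begin{enumerate}
\item For $a\in A(\bar F)$, the point $r(d_{c(a)})$ is the dominant
$W$-conjugate of $\nu_a$.
\item The strata $\mathbb A(F)_\mu$ $(\mu\in\mathcal N_G)$ are non-empty and
partition $\mathbb A(F)$. Hence $\mathbb A(F)_{\le\mu}$ is the disjoint
union of the strata $\mathbb A(F)_\nu$ with $\nu\le\mu$.
\item A point $c\in\mathbb A(F)$ lies in $\mathbb A(F)_{\le\mu}$ if and only
if $d_c\le\mu$.
\item It lies in $\mathbb A(F)_\mu$ if and only if $d_c\le\mu$ and $\val
c_i=\mu_i$ for all $i\notin I_\mu$.
\end{enumerate}
\end{theorem}

\subsection{Dimensions and the defect}
Write a real number as $t=[t]+\fr(t)$, with $[t]\in\mathbb Z$ and
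$0\le\fr(t)<1$. Part (3) of the theorem says that
\[
\mathbb A(F)_{\le\nu}=\prod_{i\le l}\pi^{-[\nu_i]}\mathcal O\times
\prod_{i>l}\pi^{-\nu_i}\mathcal O^\times .
\]
As in \cite[\S1.6]{kottwitz06}, the factor $\pi^{-j}\mathcal O$ is assigned
dimension $j$, and the last $n-l$ factors are not counted. Therefore
\begin{equation}\label{eq.dim}
\dim\mathbb A(F)_{\le\nu}=\sum_{i\le l}[\nu_i]
=\langle\rho',\nu\rangle-d_G(\nu),
\end{equation}
where $\rho':=\omega_1+\dots+\omega_l$ and
$d_G(\nu):=\sum_{i=1}^n\fr(\nu_i)$.

Let $\nu\in\Lambda_G$. By (R2) there is exactly one $\tau_\nu\in\tilde W$
such that $q(\tau_\nu)=\nu$ and $\tau_\nu C=C$. Let $w_\nu\in W$ be its
linear part. The defect of $\nu$ is
\[
\defect_G(\nu):=n-\dim\mathfrak a^{w_\nu}.
\]
A general $\nu\in\mathcal N_G$ lies in the lattice $\Lambda_M$ of the Levi
subgroup $M=M_{I_\nu}$, and we put $\defect_G(\nu):=\defect_M(\nu)$. The
main result is the following one, which contains
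\cite[Thm.~1.9.2]{kottwitz06}.

\begin{theorem}\label{thm.def}
For every $\nu\in\mathcal N_G$ we have
\[
2d_G(\nu)=|S(\nu)|=\defect_G(\nu).
\]
Consequently $\dim\mathbb
A(F)_{\le\nu}=\langle\rho',\nu\rangle-\frac12\defect_G(\nu)$.
\end{theorem}

The proof is in subsections \ref{sub.two} and \ref{sub.pfdef}. To recover
Chai's expression, let $\mu\in X_*(A)$ be dominant and let $\nu\le\mu$. Then
$\mu-\nu$ is in the span of the coroots. On this span $\omega_i$ ($i\le l$)
agrees with the fundamental weight $\varpi_i$, and $\rho'$ agrees with the
half-sum $\rho$ of the positive roots. So \eqref{eq.dim} and the theorem show
that the codimension of $\mathbb A(F)_{\le\nu}$ in $\mathbb A(F)_{\le\mu}$
is
\[
\sum_{i=1}^l\lceil\langle\varpi_i,\mu-\nu\rangle\rceil
=\langle\rho,\mu-\nu\rangle+\tfrac12\defect_G(\nu).
\]

\subsection{The rank of $J_b$}\label{sub.J}
Now take $G$ to be split over $\mathbb Q_p$. Let $L$ be the completed
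maximal unramified extension of $\mathbb Q_p$, with Frobenius $\sigma$. An
element $b\in G(L)$ has a Newton point $\nu_b\in\mathcal N_G$ and a
$\sigma$-centralizer $J_b$. Both depend only on the $\sigma$-conjugacy class
of $b$, the second up to isomorphism. One calls $b$ basic when $\nu_b$ is
central. In that case $J_b$ is the form of $G$ on which Frobenius acts by
$\Int(b)\circ\sigma$. The next result, proved in subsection \ref{sub.pfJ},
is \cite[Thm.~1.10.1 and Cor.~1.10.2]{kottwitz06}.

\begin{theorem}\label{thm.J}
For every $b\in G(L)$ we have
\[
\rk_{\mathbb Q_p}G-\rk_{\mathbb Q_p}J_b=\defect_G(\nu_b)=2d_G(\nu_b).
\]
\end{theorem}

\subsection{Comparison with earlier work}\label{sub.comp}
Kottwitz derives Theorem \ref{thm.def} from a list of all the eigenvalues of
$w_\nu$ \cite[Lemma 4.1.1]{kottwitz06}, which he verifies from the tables of
root systems. Hamacher \cite[\S3]{hamacher15} extends the formula to
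unramified groups, also with a case analysis. Boyarchenko and Sabitova
\cite[\S4]{bs06} give a conceptual approach to the eigenvalues. They develop
an analogue of Springer's theory of regular elements for the complex torus
$A(\mathbb C)$, based on the geometry of the quotient map $A\to A/W$ and the
action of the center of $G$. Their work is the closest to ours, and the
spaces $E(u)$ below are real analogues of their loci $\{a:wa=za\}$.

Our proof of the equality $2d_G=\defect_G$ makes no use of the
classification, of complex varieties, of the structure of the ring of
$W$-invariants, or of regular elements. The eigenvalues of $w_\nu$ other
than $1$ are never needed, and we do not determine them.

The count $|S(\nu)|$ is itself not new. The set of non-integral coordinates
is used by Borel, Friedman and Morgan \cite[\S3]{bfm02} to describe the
fixed space of $w_\nu$, and a count of this kind is among Schremmer's
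characterizations of the defect \cite[\S3]{schremmer22}. Subspaces on which
an element of $\tilde W$ acts by a translation are a basic tool of He and
Nie \cite{he-nie14}. What we add is the direct argument of subsection
\ref{sub.two}. The involution in subsection \ref{sub.pfdef} replaces the
self-duality argument that Kottwitz adapted from Bezrukavnikov.

The remaining proofs are included to make the account complete, and their
ideas are known. Lemma \ref{lem.att} is the classical obtuse angle argument
behind Langlands' combinatorial lemma, and Lemma \ref{lem.val} is a shortened
form of \cite[\S3]{kottwitz06}. Putting them in this order makes it
unnecessary to study the map $r$ beforehand. Subsection \ref{sub.pfJ} is the
familiar passage to a smallest Levi subgroup meeting the class of $b$
(compare \cite[\S5]{ghkr06}). It takes the place of the Bruhat--Tits theory
used in \cite{kottwitz06}.

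\section{Proof of Theorem \ref{thm.strata}}\label{sec.strata}
\subsection{Two lemmas}
Let $d\in(\mathbb R\cup\{-\infty\})^l\times\mathbb R^{n-l}$. We say that a
dominant point $\nu$ is \emph{attached} to $d$ if $d\le\nu$ and $d_i=\nu_i$
for all $i\notin I_\nu$.

\begin{lemma}\label{lem.att}
If $\nu$ is attached to $d$, then $r(d)=\nu$, and $\nu\le\mu$ for every
dominant $\mu$ with $d\le\mu$.
\end{lemma}
\begin{proof}
Suppose first that $d\in\mathfrak a$. Then $\nu-d$ is a non-negative
combination of the $\alpha_i^\vee$ with $i\in I_\nu$. Hence
$(\nu-d,x-\nu)=(\nu-d,x)\ge0$ for dominant $x$, so that
$|x-d|^2\ge|x-\nu|^2+|\nu-d|^2$. Thus $r(d)=\nu$. The general case follows,
because $\nu$ stays attached to $d$ when each coordinate $d_i=-\infty$ is
replaced by a real number $\le\nu_i$.

For the second assertion write $\nu-\mu=y-z$, where $y$ and $z$ have
non-negative coordinates and disjoint supports. For $i\notin I_\nu$ we have
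$\nu_i=d_i\le\mu_i$, with equality if $i>l$. So $y$ is a non-negative
combination of simple coroots orthogonal to $\nu$, and $z$ is a non-negative
combination of other simple coroots. Distinct simple coroots have
non-positive inner product, whence
\[
(y,y)=(y,\nu)-(y,\mu)+(y,z)\le0 .
\]
Therefore $y=0$, which means that $\nu\le\mu$.
\end{proof}

\begin{lemma}\label{lem.val}
If $a\in A(\bar F)$ and $\nu:=\nu_a$ is dominant, then $\nu$ is attached to
$d_{c(a)}$.
\end{lemma}
\begin{proof}
The term $\omega_i(a)$ of $c_i(a)$ has valuation $\nu_i$, and it is the only
term if $i>l$. Let $i\le l$, and let $\lambda\ne\omega_i$ be in $W\omega_i$.
A non-dominant weight is raised by some simple reflection, so we can climb
from $\lambda$ to $\omega_i$ by such steps. The last step starts from
$s_i\omega_i=\omega_i-\alpha_i$, since the other $s_j$ fix $\omega_i$. Hence
\[
\val\lambda(a)=\langle\lambda,\nu\rangle\le\nu_i-\langle\alpha_i,\nu\rangle .
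\]
So $\val c_i(a)\le\nu_i$, with equality if $\langle\alpha_i,\nu\rangle>0$.
\end{proof}

\subsection{End of the proof}
Replacing $a$ by a $W$-conjugate, we get (1) from the two lemmas. Since
every $c\in\mathbb A(F)$ has the form $c(a)$, they also show that $r(d_c)$
is the unique dominant point attached to $d_c$. This is (4). Part (3)
follows from $d_c\le r(d_c)$ and the second assertion of Lemma
\ref{lem.att}. As for (2), the coordinates of $\nu=r(d_c)$ outside $I_\nu$
are valuations of elements of $F^\times$, so $\nu\in\mathcal N_G$.
Conversely, for $\mu\in\mathcal N_G$ the point with coordinates
$c_i=\pi^{-[\mu_i]}$ lies in $\mathbb A(F)_\mu$ by (4). \qed

\section{Proof of Theorems \ref{thm.def} and \ref{thm.J}}
\subsection{One dimension computed in two ways}\label{sub.two}
Fix $\nu\in\Lambda_G$, and put $S:=S(\nu)\subset\{1,\dots,l\}$ and
$\tau:=\tau_\nu$. For $u=t_\lambda v\in\tilde W$ define
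\[
E(u):=\{x\in\mathfrak a:ux=x+\nu\}=\{x\in\mathfrak a:vx-x=\nu-\lambda\}.
\]
This set is either empty or a translate of $\mathfrak a^v$. Since $W$ fixes
$\nu$, we have $gE(u)=E(gug^{-1})$ for all $g\in\tilde W$.

\begin{lemma}\label{lem.chamber}
The largest dimension of a non-empty $E(u)$ is $n-|S|$.
\end{lemma}
\begin{proof}
Let $v$ be the product of the $s_i$ ($i\in S$), each taken once. Different
factors alter different coordinates, so a vector fixed by $v$ is fixed by
every factor. Thus $\mathfrak a^v=\mathfrak a_S$, and $v-1$ has rank $|S|$.
Its image lies in $\mathbb R^S$, and so equals $\mathbb R^S$. By the
definition of $S$ there is $\lambda\in\mathbb Z^n$ with
$\nu-\lambda\in\mathbb R^S$. Then $E(t_\lambda v)$ is non-empty, of
dimension $n-|S|$.

Now let $u=t_\lambda v$ be any element for which $E(u)$ contains a point
$x$. Pick $y\in\mathfrak a^v$ lying only on those root hyperplanes that
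contain $\mathfrak a^v$. After conjugating $u$ by an element of $W$ we may
assume that $y$ is dominant. Put $I:=I_y$. Then $\mathfrak
a^v\subset\mathfrak a_I$ by the choice of $y$, and $v\in W_I$ by (R1). Hence
$\nu-\lambda=vx-x\in\mathbb R^I$, which shows that $S\subset I$. Therefore
$\dim E(u)=\dim\mathfrak a^v\le n-|I|\le n-|S|$.
\end{proof}

\begin{lemma}\label{lem.alcove}
The largest dimension is attained by $E(\tau)$.
\end{lemma}
\begin{proof}
Suppose that $x\in E(u)\cap C$. Applying $p_G$ to $ux=x+\nu$ gives
$q(u)=\nu$, so that $u\in W_{\aff}\tau$. Thus $\tau x$ and $ux=x+\nu$ lie in
the same $W_{\aff}$-orbit. Both lie in $C$, because $\tau C=C$ and all roots
vanish on $\nu$. By (R2) they are equal, so $x\in E(\tau)$.

An arbitrary point of $E(u)$ is carried into $C$ by some $g\in W_{\aff}$. It
then lies in $E(gug^{-1})\cap C$, hence in $E(\tau)$. Thus every $E(u)$ is
covered by the countably many sets $g^{-1}E(\tau)$. A real affine space is
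not a countable union of proper affine subspaces. So if $E(u)$ is non-empty,
then $E(\tau)$ is non-empty and $\dim E(u)\le\dim E(\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.def}}\label{sub.pfdef}
Up to renumbering, the basis $\omega_1,\dots,\omega_n$ satisfies
\eqref{eq.basis} for every standard Levi subgroup. Replacing $G$ by
$M_{I_\nu}$ therefore changes none of the three numbers in the theorem, and
we may assume that $\nu\in\Lambda_G$. The two lemmas then give
$\dim\mathfrak a^{w_\nu}=\dim E(\tau)=n-|S|$, that is,
$\defect_G(\nu)=|S|$.

Let $w_0$ be the longest element of $W$, and define an involution $i\mapsto
i^*$ of $\{1,\dots,l\}$ by $-w_0\alpha_i^\vee=\alpha_{i^*}^\vee$. The
character $w_0\omega_i+\omega_{i^*}$ vanishes on all coroots, so it is an
integral combination of $\omega_{l+1},\dots,\omega_n$. Its value on $\nu$,
which is $\nu_i+\nu_{i^*}$, is therefore an integer. Hence
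$\fr(\nu_i)+\fr(\nu_{i^*})$ is $1$ for $i\in S$ and $0$ for $i\notin S$.
Summing over $i\le l$ gives $2d_G(\nu)=|S|$. The formula for the dimension
now follows from \eqref{eq.dim}. \qed

\subsection{Proof of Theorem \ref{thm.J}}\label{sub.pfJ}
We quote the following parts of the classification of $\sigma$-conjugacy
classes \cite[\S\S4--6]{kottwitz85}, \cite[\S\S3--5]{kottwitz97}.
\begin{itemize}
\item[(B1)] For each $I$, the Newton point gives a bijection from the basic
$\sigma$-conjugacy classes in $M_I(L)$ to $\Lambda_I$.
\item[(B2)] For $b\in M_I(L)$, the Newton point of $b$ in $G$ is the dominant
$W$-conjugate of its Newton point in $M_I$.
\item[(B3)] Any $b\in G(L)$, with Newton point $\nu$, is $\sigma$-conjugate
to a basic element $b'$ of $M_{I_\nu}(L)$ with Newton point $\nu$, and $J_b$
is isomorphic to the $\sigma$-centralizer of $b'$ in $M_{I_\nu}$.
\end{itemize}
By (B3) we may assume that $b$ is basic. Put $\nu:=\nu_b$ and $S:=S(\nu)$.
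Since $\rk_{\mathbb Q_p}G=n$, Theorem \ref{thm.def} reduces us to showing
that $\rk_{\mathbb Q_p}J_b=n-|S|$.

By \eqref{eq.lattice} we have $\nu\in\Lambda_S$. So by (B1) and (B2), $b$ is
$\sigma$-conjugate to an element $b'$ of $M_S(L)$. The connected center of
$M_S$ is then a split torus in $J_{b'}\cong J_b$, of dimension $n-|S|$.

Conversely, let $T$ be a split torus in $J_b$. Over $L$ it is a split torus
in $G$ whose cocharacters are fixed by $\Int(b)\circ\sigma$. After replacing
$b$ by a $\sigma$-conjugate, and $T$ by the corresponding conjugate, we may
assume that $T\subset A$ and that the centralizer of $T$ in $G$ is a
standard Levi subgroup $M_I$. Since $\sigma$ fixes the cocharacters of $A$,
the element $b$ centralizes $T$, so $b\in M_I(L)$. By (B2) its Newton point
in $M_I$ is the central element $\nu$. Then (B1) gives $\nu\in\Lambda_I$,
that is, $S\subset I$. As $T$ is central in $M_I$, we conclude that $\dim
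T\le n-|I|\le n-|S|$. \qed

\bibliographystyle{amsalpha}
\begin{thebibliography}{GHKR06}

\bibitem[BFM02]{bfm02}
A.~Borel, R.~Friedman, and J.~W. Morgan, \emph{Almost commuting elements in
compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem[Bou68]{bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI},
Hermann, Paris, 1968.

\bibitem[BS06]{bs06}
M.~Boyarchenko and M.~Sabitova, \emph{Centralizers of generic elements of
Newton strata in the adjoint quotients of reductive groups},
arXiv:math/0605693.

\bibitem[Cha00]{chai00}
C.-L. Chai, \emph{Newton polygons as lattice points}, Amer. J. Math.
\textbf{122} (2000), 967--990.

\bibitem[GHKR06]{ghkr06}
U.~G\"ortz, T.~J. Haines, R.~E. Kottwitz, and D.~C. Reuman, \emph{Dimensions
of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{39} (2006), 467--511.

\bibitem[Ham15]{hamacher15}
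P.~Hamacher, \emph{The geometry of Newton strata in the reduction modulo $p$
of Shimura varieties of PEL type}, Duke Math. J. \textbf{164} (2015),
2809--2895.

\bibitem[HN14]{he-nie14}
X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl
groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem[Kot85]{kottwitz85}
R.~E. Kottwitz, \emph{Isocrystals with additional structure}, Compositio
Math. \textbf{56} (1985), 201--220.

\bibitem[Kot97]{kottwitz97}
R.~E. Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio
Math. \textbf{109} (1997), 255--339.

\bibitem[Kot06]{kottwitz06}
R.~E. Kottwitz, \emph{Dimensions of Newton strata in the adjoint quotient of
reductive groups}, Pure Appl. Math. Q. \textbf{2} (2006), 817--836;
arXiv:math/0601196.

\bibitem[Sch22]{schremmer22}
F.~Schremmer, \emph{Generic Newton points and cordial elements},
arXiv:2205.02039.

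\end{thebibliography}

\end{document}
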